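# Monoidal Streams without Productivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore, de Felice and Román define monoidal streams as a final coalgebra. Over a productive symmetric monoidal category, they construct it from sequences of morphisms modulo observational equivalence. We give an explicit construction over every small symmetric monoidal category, using a relation that we call staggered equivalence. It agrees with observational equivalence under a hypothesis strictly weaker than productivity, but the two differ for Markov kernels on arbitrary measurable spaces. Over a category with $\kappa\ge\aleph_0$ morphisms, distinct streams are separated before stage $\kappa^+$ of the terminal sequence, and this bound is optimal. Over standard Borel spaces, two streams are equal exactly when no adaptive controller distinguishes them.

**Keywords:** Monoidal stream, Coalgebra, Coend, Feedback, Markov kernel, Stochastic control.

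## 1. Introduction

**Probabilistic dataflow.** Consider two dataflow programs, `test` and `mute`, that read a stream `guess` of real numbers.

```
secret = uniform(0,1) fby secret
test   = secret fby (guess == secret)
mute   = secret fby false
```

Both publish a random number at time zero. Afterwards, `test` reports whether its input equals that number, while `mute` always answers negatively. No sequence of guesses fixed in advance tells them apart, but an environment that sends the first output back does. A semantics for such programs must say which tests determine a stream, and whether tests of finite length suffice.

**Monoidal streams.** The monoidal streams of Di Lavore, de Felice and Román [DFR25] interpret dataflow programs over a symmetric monoidal category. They are the elements of a final coalgebra. When the base category is *productive*, this coalgebra consists of sequences of morphisms, two of which are identified when their finite truncations agree [DFR25, §6.4].

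Finitely supported probability is productive, and its streams are the causal stochastic processes. The authors expect this description to extend to measurable spaces [DFR25, §9.3]. We will see that productivity already fails for standard Borel spaces, so continuous probability needs a theory without that hypothesis.

### 1.1. Contributions

1. We construct the final coalgebra explicitly over **every** small symmetric monoidal category (Theorem 3.7). Two sequences define the same stream exactly when their components are connected by finite chains of slides that match at consecutive times.

2. We extend the theorem of [DFR25] to *countably productive* categories (Theorem 4.4). These include all productive categories, and also the non-productive category of standard Borel kernels (Proposition 5.1).

3. We show that observational equivalence cannot serve in general. It fails for kernels on arbitrary measurable spaces (Theorem 5.7) and for a Markov category with conditionals (Theorem 5.8). We also find the optimal bound on the transfinite number of observations needed to separate streams (Theorem 4.6).

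4. We identify standard Borel streams with stochastic processes up to closed-loop behaviour (Theorem 5.5). We determine exactly the types at which the open-loop description of [DFR25] remains valid (Corollary 5.6).

### 1.2. Related work

**Streams.** Stateful sequences are due to Sprunger and Katsumata [SK19], and free feedback categories to Katis, Sabadini and Walters [KSW02]. Bonchi, Di Lavore and Román [BDR24] obtain a feedback category of effectful streams without assuming productivity, by defining equality coinductively. Their description of streams as causal processes assumes conditionals and ranges. Thus the existence of the feedback structure in Corollary 3.9 is known. What is new in Section 3 is a description of equality that involves neither a fixpoint nor a hypothesis. Comfort and de Felice [CF26] propose a different semantics built from finite observations. They also show that monoidal streams degenerate over compact closed categories and in the presence of monoidal zero morphisms.

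**Coalgebras for modules.** Leinster [Lei11] and Karazeris, Matzaris and Velebil [KMV09] construct final coalgebras from connected components of categories of infinite complexes, under flatness conditions. Our unfoldings are Leinster's resolutions, and countable productivity is a countable variant of componentwise flatness. Without such conditions, connected components give the wrong quotient (Example 4.7). Slowly converging terminal sequences are known for other finitary functors [AS26].

**Combs and stochastic control.** Hefford and Comfort [HC22] and Stein and Széles [SS24] compare notions of equality for finite combs. The equality test in our opening example comes from [SS24]. Our construction of controllers uses the measurable selection method of dynamic programming [BS78]. Sánchez Terraf [San11] used non-measurable sets to separate behavioural equivalences for labelled Markov processes.

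### 1.3. Synopsis

Section 2 fixes notation. Section 3 constructs the final coalgebra, and Section 4 compares it with observational equivalence. Section 5 treats Markov kernels.

## 2. Coalgebra & Sequences

Fix a small symmetric monoidal category $(\mathcal C,\otimes,I)$. We suppress associators and unitors and write composition in diagrammatic order. Categories of kernels are regarded as small in a larger universe. We use the axiom of choice.

### 2.1. The fixpoint equation

For a sequence of objects $\mathbf X=(X_0,X_1,\dots)$, put $\mathbf X^+=(X_1,X_2,\dots)$ and $M\cdot\mathbf X=(M\otimes X_0,X_1,\dots)$. We write $\mathbf X^{(n)}$ for the $n$-fold tail.

Consider functors $Q\colon(\mathcal C^{\mathbb N})^{op}\times\mathcal C^{\mathbb N}\to\mathbf{Set}$. A morphism $r\colon A\to B$ sends $q\in Q(B\cdot\mathbf X,\mathbf Y)$ to an element $r\cdot q\in Q(A\cdot\mathbf X,\mathbf Y)$. Following [DFR25], *monoidal streams* are the elements of the final coalgebra of
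$$\Phi Q(\mathbf X,\mathbf Y)=\int^{M}\mathcal C(X_0,M\otimes Y_0)\times Q(M\cdot\mathbf X^+,\mathbf Y^+).$$
We write $\langle h\mid q\rangle$ for the class of a pair in this coend.

**Definition 2.1.** A *zigzag* from $A$ to $B$ consists of objects $A=A_0,\dots,A_k=B$ and, for each $i\ge1$, a direction and a morphism between $A_{i-1}$ and $A_i$ in that direction. We allow $k=0$, and we never compose or cancel the morphisms.

The zigzag *joins* $q\in Q(A\cdot\mathbf X,\mathbf Y)$ to $q'\in Q(B\cdot\mathbf X,\mathbf Y)$ if there are elements $q_i\in Q(A_i\cdot\mathbf X,\mathbf Y)$ with $q_0=q$ and $q_k=q'$, such that $q_i=r\cdot q_j$ for each of its morphisms $r\colon A_i\to A_j$.

Natural transformations preserve joining.

**Definition 2.2.** A *dilation* of type $(X,Y)$ is an object $M$ with a morphism $\beta\colon X\to M\otimes Y$. A morphism of dilations $r\colon\beta\to\beta'$ is a morphism $r\colon M\to M'$ with $\beta;(r\otimes\mathrm{id})=\beta'$. These form a category $\mathrm{Dil}(X,Y)$.

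By the construction of coends in $\mathbf{Set}$,
$$\langle h\mid q\rangle=\langle h'\mid q'\rangle\iff\text{some zigzag of dilations from $h$ to $h'$ joins $q$ to $q'$.}\tag{E}$$

### 2.2. Sequences and their truncations

A *sequence* $f\in\mathrm{Seq}(\mathbf X,\mathbf Y)$ consists of memories $M_n$ and morphisms
$$f_n\colon M_{n-1}\otimes X_n\to M_n\otimes Y_n\qquad(n\ge0,\ M_{-1}=I).$$
Componentwise composition makes $\mathrm{Seq}$ a functor. Removing $f_0$ gives the tail $f^+\in\mathrm{Seq}(M_0\cdot\mathbf X^+,\mathbf Y^+)$. We write $f^{(n)}$ for the $n$-fold tail.

*Dinatural equivalence*, $\sim$, is generated by
$$\big((r_{n-1}\otimes\mathrm{id});k_n\big)_n\sim\big(k_n;(r_n\otimes\mathrm{id})\big)_n,\qquad r_{-1}=\mathrm{id}_I.$$

The *terminal sequence* is given by $V_0=1$, $V_{\alpha+1}=\Phi V_\alpha$, and limits at limit ordinals. For finite $n$, the elements of $V_n$ are tuples $\langle f_0|\cdots|f_{n-1}|$. Morphisms between memories slide across the inner bars and are absorbed by the last one. The *truncations* of a sequence are $\pi_nf=\langle f_0|\cdots|f_{n-1}|$. Two sequences are *observationally equivalent*, $f\approx g$, if $\pi_nf=\pi_ng$ for all finite $n$.

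## 3. Staggered Monoidal Streams

A dinatural equivalence performs the same number of slides at every time, in a prescribed order. In this section we let both the number and the order vary with time, and we prove that the resulting quotient is the final coalgebra.

### 3.1. Staggered sequences

**Definition 3.1 (Deformation).** Fix objects $X,Y$. A *step* is a triple $(A,h,B)$ with $h\colon A\otimes X\to B\otimes Y$. Steps are the vertices of a graph with two kinds of labelled edges:

- an *input edge* from $(A',(r\otimes\mathrm{id});h,B)$ to $(A,h,B)$, labelled by $r\colon A'\to A$;
- an *output edge* from $(A,h,B)$ to $(A,h;(r\otimes\mathrm{id}),B')$, labelled by $r\colon B\to B'$.

A *deformation* $\gamma\colon h\rightsquigarrow h'$ is a finite walk in this graph, in which edges may be traversed in either direction. Its input edges, read in order, form a zigzag $\mathrm{in}(\gamma)$ between the input memories of $h$ and $h'$. Its output edges similarly form a zigzag $\mathrm{out}(\gamma)$.

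**Definition 3.2 (Staggered equivalence).** For $f,g\in\mathrm{Seq}(\mathbf X,\mathbf Y)$, write $f\equiv g$ if there are deformations $\gamma_n\colon f_n\rightsquigarrow g_n$ such that $\mathrm{in}(\gamma_0)$ is empty and
$$\mathrm{out}(\gamma_n)=\mathrm{in}(\gamma_{n+1})\qquad\text{for all }n.$$

Empty walks, reversal and concatenation show that $\equiv$ is an equivalence relation. Composing with morphisms on $X_n$ and $Y_n$ sends edges to edges with the same labels. Hence $S=\mathrm{Seq}/{\equiv}$ is a functor.

A *simulation* $s\colon f\to g$ is a family of morphisms between memories such that $f_n;(s_n\otimes\mathrm{id})=(s_{n-1}\otimes\mathrm{id});g_n$, where $s_{-1}=\mathrm{id}_I$.

**Lemma 3.3.** *If $f\sim g$, or if there is a simulation $f\to g$, then $f\equiv g$.*

*Proof.* For a generating dinatural equivalence, let $\gamma_n$ be the input edge $r_{n-1}$ followed by the output edge $r_n$. For a simulation, let $\gamma_n$ be the output edge $s_n$ followed by the input edge $s_{n-1}$. In both cases, omit the input edge when $n=0$. ∎

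### 3.2. Staggered sequences are the final coalgebra

**Lemma 3.4 (Cutting).** *The formula $\xi[f]=\langle f_0\mid[f^+]\rangle$ defines a coalgebra $\xi\colon S\to\Phi S$.*

*Proof.* Naturality follows from the formula, so we check that $\xi$ is well defined. Let $(\gamma_n)$ witness $f\equiv g$. The walk $\gamma_0$ has only output edges. It is therefore a zigzag of dilations $f_0=a_0,\dots,a_k=g_0$, with memories $A_i$ and labels $r_1,\dots,r_k$.

The input edges $e_1,\dots,e_k$ of $\gamma_1$ carry the same labels and directions. Cut $\gamma_1$ at these edges:
$$\gamma_1=\delta_1^0\,e_1\,\delta_1^1\cdots e_k\,\delta_1^k.$$
Recursively, for $n\ge2$, cut $\gamma_n=\delta_n^0\cdots\delta_n^k$ so that $\mathrm{in}(\delta_n^i)=\mathrm{out}(\delta_{n-1}^i)$. This is possible because $\mathrm{in}(\gamma_n)=\mathrm{out}(\gamma_{n-1})$ is the concatenation of the zigzags $\mathrm{out}(\delta_{n-1}^i)$.

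For each $i$, the initial vertices of the walks $(\delta_n^i)_{n\ge1}$ form a sequence $b^i\in\mathrm{Seq}(A_i\cdot\mathbf X^+,\mathbf Y^+)$. Their final vertices form a sequence $c^i$ of the same type. Since $\delta_1^i$ has no input edges, these walks witness $b^i\equiv c^i$. Moreover, $b^0=f^+$ and $c^k=g^+$.

The sequences $c^{i-1}$ and $b^i$ differ only in their first component, by the edge $e_i$. If $r_i$ points forwards, then $c^{i-1}=r_i\cdot b^i$ and $a_i=a_{i-1};(r_i\otimes\mathrm{id})$. If it points backwards, then $b^i=r_i\cdot c^{i-1}$ and $a_{i-1}=a_i;(r_i\otimes\mathrm{id})$. In both cases,
$$\langle a_{i-1}\mid[c^{i-1}]\rangle=\langle a_i\mid[b^i]\rangle=\langle a_i\mid[c^i]\rangle.$$
Chaining these equalities gives $\langle f_0\mid[f^+]\rangle=\langle g_0\mid[g^+]\rangle$. ∎

**Lemma 3.5 (Lifting).** *Suppose that a zigzag $z$ joins $\langle h\mid p\rangle$ to $\langle h'\mid p'\rangle$ in $\Phi Q$. Then there is a deformation $\gamma\colon h\rightsquigarrow h'$ with $\mathrm{in}(\gamma)=z$ such that $\mathrm{out}(\gamma)$ joins $p$ to $p'$ in $Q$.*

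*Proof.* For empty $z$, this is (E). If $z$ is a single forward morphism $r$, then $\langle h\mid p\rangle=\langle(r\otimes\mathrm{id});h'\mid p'\rangle$. Apply the empty case and append the input edge $r$. A single backward morphism is symmetric. In general, choose representatives for the intermediate elements of $\Phi Q$, treat each morphism of $z$ separately, and concatenate. ∎

Let $c\colon Q\to\Phi Q$ be a coalgebra. An *unfolding* of $q\in Q(\mathbf X,\mathbf Y)$ is a sequence $f$ for which there are elements $q_n\in Q(M_{n-1}\cdot\mathbf X^{(n)},\mathbf Y^{(n)})$ with
$$q_0=q,\qquad c(q_n)=\langle f_n\mid q_{n+1}\rangle.$$
Every element has an unfolding, obtained by choosing representatives one after another.

**Lemma 3.6.** *Any two unfoldings $f,g$ of the same element satisfy $f\equiv g$.*

*Proof.* Let $(q_n)$ and $(q'_n)$ accompany $f$ and $g$. The empty zigzag $z_0$ joins $q_0$ to $q'_0$. Suppose that $z_n$ joins $q_n$ to $q'_n$. By naturality of $c$, it joins $\langle f_n\mid q_{n+1}\rangle$ to $\langle g_n\mid q'_{n+1}\rangle$. Lemma 3.5 gives $\gamma_n\colon f_n\rightsquigarrow g_n$ with $\mathrm{in}(\gamma_n)=z_n$, such that $z_{n+1}=\mathrm{out}(\gamma_n)$ joins $q_{n+1}$ to $q'_{n+1}$. The resulting family witnesses $f\equiv g$. ∎

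**Theorem 3.7.** *For every small symmetric monoidal category, $(S,\xi)$ is the final $\Phi$-coalgebra. That is, monoidal streams are sequences modulo staggered equivalence.*

*Proof.* Given a coalgebra $(Q,c)$, let $u(q)$ be the class of any unfolding of $q$. This is well defined by Lemma 3.6. By naturality of $c$, the action of morphisms on $\mathbf X$ and $\mathbf Y$ carries unfoldings to unfoldings, so $u$ is natural. If $f$ unfolds $q$, then $f^+$ unfolds $q_1$. Hence
$$\xi(u(q))=\langle f_0\mid u(q_1)\rangle=(\Phi u)(c(q)),$$
and $u$ is a coalgebra morphism.

Let $v\colon Q\to S$ be any coalgebra morphism, let $f$ unfold $q$, and write $v(q)=[g]$. The elements $v(q_n)$ show that $f$ unfolds $[g]$ in $S$. The elements $[g^{(n)}]$ show that $g$ does too. Lemma 3.6 gives $f\equiv g$, so $v(q)=u(q)$. ∎

The coalgebra $S$ has a canonical cone $\pi_\alpha\colon S\to V_\alpha$, with $\pi_{\alpha+1}f=\langle f_0\mid\pi_\alpha f^+\rangle$. Its finite components are the truncations, so $f\equiv g$ implies $f\approx g$. We call $\mathcal C$ *observational* if the converse holds at every type. This is exactly the conclusion of the theorem of [DFR25].

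**Corollary 3.8.** *Put $O=\mathrm{Seq}/{\approx}$. The following are equivalent.*

1. *$\mathcal C$ is observational.*
2. *The formula $[f]\mapsto\langle f_0\mid[f^+]\rangle$ makes $O$ a final coalgebra.*
3. *That formula gives a well-defined map $O\to\Phi O$.*

*Proof.* Theorem 3.7 shows that (1) implies (2), and (2) includes (3). Under (3), each sequence unfolds its own class in $O$, so Lemma 3.6 gives (1). ∎

### 3.3. Feedback

The quotient $\mathrm{Seq}/{\sim}$ is the free feedback monoidal category over $\mathcal C^{\mathbb N}$ with the delay $\partial\mathbf X=(I,X_0,X_1,\dots)$ [DFR25, §5]. Its operations are defined on representatives. Sequential and parallel composites are formed componentwise, with memories $M_n\otimes N_n$. Delay prepends $\mathrm{id}_I$. The feedback of $f\colon\partial\mathbf Z\otimes\mathbf X\to\mathbf Z\otimes\mathbf Y$ has the same components as $f$, with memories $M_n\otimes Z_n$.

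**Corollary 3.9** (cf. [BDR24])**.** *Over every $\mathcal C$, these operations make $S$ a feedback monoidal category, and $\mathrm{Seq}/{\sim}\to S$ is a full feedback functor.*

*Proof.* By Lemma 3.3, it suffices to show that $\equiv$ is a congruence. Let $(\gamma_n)$ witness $f\equiv f'$, and let $g$ have memories $N_n$. Compose each vertex of $\gamma_n$ with $g_n$, in sequence or in parallel. An input label $r$ becomes $r\otimes\mathrm{id}_{N_{n-1}}$ and an output label $r$ becomes $r\otimes\mathrm{id}_{N_n}$, so consecutive zigzags still match. The other argument is symmetric. For feedback, tensor the labels with identities of $Z_{n-1}$ and $Z_n$ instead. For delay, prepend an empty deformation. ∎

## 4. Observational Monoidal Streams

We first enlarge the class of categories known to be observational. We then measure how far an arbitrary category can be from that class.

### 4.1. Countably productive categories

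For $s,s'\colon A\to B$, write $s\doteq s'$ if they lie in the same component of $\mathrm{Dil}(A,B)$, as dilations with memory $I$. If $I$ is terminal, discarding the memory shows that $\doteq$ is equality.

**Definition 4.1.** A *cone* over a subgraph $\mathcal G$ of $\mathrm{Dil}(X,Y)$ is a dilation $\alpha$ with morphisms $s_\beta\colon\alpha\to\beta$, one for each vertex, such that $s_\beta;r\doteq s_{\beta'}$ for every edge $r\colon\beta\to\beta'$. The category $\mathcal C$ is *countably productive* if every countable connected subgraph of every $\mathrm{Dil}(X,Y)$ has a cone.

**Proposition 4.2.** *In a productive category, every component of every $\mathrm{Dil}(X,Y)$ has a cone. In particular, productive categories are countably productive.*

*Proof.* Productivity [DFR25, §6.3] provides, for each component, a dilation $\alpha$ and morphisms $s_\beta\colon\alpha\to\beta$ with the following property. For $u\colon M_\beta\otimes A\to U\otimes B$ and $v\colon M_{\beta'}\otimes A\to V\otimes B$, the equality $\langle\beta;u|=\langle\beta';v|$ implies $\langle s_\beta;u|=\langle s_{\beta'};v|$. Here identities and symmetries are omitted, and $U,V$ are the memories.

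Given $r\colon\beta\to\beta'$, take $A=U=V=I$, $u=r$ and $v=\mathrm{id}$. The premise holds, and the conclusion is $s_\beta;r\doteq s_{\beta'}$. ∎

**Lemma 4.3.** *Let $n$ be finite, and let a zigzag of dilations from $\beta$ to $\beta'$ join $q$ to $q'$ in $V_n$. Any cone over a graph containing the zigzag satisfies $s_\beta\cdot q=s_{\beta'}\cdot q'$.*

*Proof.* We first show that $s\doteq s'\colon A\to B$ implies $s\cdot v=s'\cdot v$ for all $v\in V_n(B\cdot\mathbf X,\mathbf Y)$. We may assume $n\ge1$. Fix a representative $v=\langle h_0|\cdots|h_{n-1}|$. For a dilation $t\colon A\to G\otimes B$, put
$$t*v=\big\langle(t\otimes\mathrm{id});(\mathrm{id}_G\otimes h_0)\,\big|\,\mathrm{id}_G\otimes h_1\,\big|\cdots\big|\,\mathrm{id}_G\otimes h_{n-1}\,\big|.$$
A morphism $G\to G'$ slides past every $h_i$ and is absorbed by the last bar. Hence $t*v$ depends only on the component of $t$. For $G=I$ it equals $t\cdot v$, which proves the claim.

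Now take an edge $r\colon\beta_i\to\beta_j$ of the zigzag, so that $q_i=r\cdot q_j$. Then
$$s_{\beta_i}\cdot q_i=(s_{\beta_i};r)\cdot q_j=s_{\beta_j}\cdot q_j.$$
This element is therefore constant along the zigzag. ∎

**Theorem 4.4.** *Let $\mathcal C$ be countably productive.*

1. *If $f\approx g$, there are simulations $f\leftarrow h\to g$. Hence $\mathcal C$ is observational.*
2. *The map $\pi_\omega\colon S\to V_\omega$ is an isomorphism.*

*Proof.* (1) For every finite $n$, we have $\langle f_0\mid\pi_nf^+\rangle=\langle g_0\mid\pi_ng^+\rangle$. By (E), choose a zigzag of dilations from $f_0$ to $g_0$ that joins $\pi_nf^+$ to $\pi_ng^+$. The union of these zigzags is countable and connected, so it has a cone. Call its vertex $h_0$ and its legs at the endpoints $s_0\colon h_0\to f_0$ and $t_0\colon h_0\to g_0$. Lemma 4.3 gives $s_0\cdot f^+\approx t_0\cdot g^+$.

Repeat the argument with this pair, and continue. We obtain $h_n,s_n,t_n$ such that
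$$h_n;(s_n\otimes\mathrm{id})=(s_{n-1}\otimes\mathrm{id});f_n,\qquad h_n;(t_n\otimes\mathrm{id})=(t_{n-1}\otimes\mathrm{id});g_n.$$
These are the required simulations, and Lemma 3.3 gives $f\equiv g$.

(2) Injectivity is (1). Let $(v_n)\in V_\omega$ and write $v_{n+1}=\langle\beta_n\mid w_n\rangle$. By compatibility and (E), some zigzag from $\beta_n$ to $\beta_{n+1}$ joins $w_n$ to the image of $w_{n+1}$ in $V_n$. Take a cone over the union of these zigzags, with vertex $h_0$. By Lemma 4.3, the elements $v'_n=s_{\beta_n}\cdot w_n$ form a compatible family, and $v_{n+1}=\langle h_0\mid v'_n\rangle$. Repeating the argument with $(v'_n)$ produces $h_1$, and so on. The resulting sequence satisfies $\pi_nh=v_n$ for all $n$. ∎

### 4.2. Transfinite observations

The following construction turns posets into examples.

**Definition 4.5.** Let $K$ be a poset, regarded as a category, and let $T\colon K\to K$ be monotone. The objects of $\mathcal C(K,T)$ are symbols $y^k$ for $k\in\mathbb N$, the elements of $K$, and a symbol $\infty$. They form a commutative monoid with unit $I=y^0$, in which $\infty$ is absorbing and
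$$y^k\otimes y^l=y^{k+l},\qquad a\otimes y^k=T^ka,\qquad a\otimes b=\infty\qquad(a,b\in K).$$
The only non-identity morphisms are those of $K$. The tensor is monotone, so this is a symmetric monoidal category.

Put $\underline a=(a,I,I,\dots)$ and $\mathbf y=(y,y,\dots)$. The dilations of type $(a,y)$ are the elements $b\in K$ with $a\to Tb$.

**Theorem 4.6.**

1. *Suppose that $\mathcal C$ has at most $\kappa$ morphisms, with $\kappa$ infinite. If $f\not\equiv g$, then $\pi_\alpha f\ne\pi_\alpha g$ for some $\alpha<\kappa^+$.*
2. *For every limit ordinal $\lambda$, there is a symmetric monoidal category with $|\lambda|$ morphisms and sequences $f,g$ such that $\pi_\lambda f=\pi_\lambda g$ but $\pi_{\lambda+1}f\ne\pi_{\lambda+1}g$.*

*Thus $\kappa^+$ cannot be replaced by any smaller ordinal.*

*Proof.* (1) Suppose that $\pi_\alpha f=\pi_\alpha g$ for all $\alpha<\kappa^+$. Call a zigzag *persistent at time $n$* if it joins $\pi_\alpha f^{(n)}$ to $\pi_\alpha g^{(n)}$ for every $\alpha<\kappa^+$. The empty zigzag is persistent at time $0$.

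Let $z$ be persistent at time $n$. For each $\alpha<\kappa^+$, apply Lemma 3.5 in $V_{\alpha+1}=\Phi V_\alpha$. This gives a deformation $f_n\rightsquigarrow g_n$ with input zigzag $z$, whose output zigzag joins $\pi_\alpha f^{(n+1)}$ to $\pi_\alpha g^{(n+1)}$. There are at most $\kappa$ deformations and $\kappa^+$ is regular. So one deformation, $\gamma_n$, works for cofinally many $\alpha$. The connecting maps of the terminal sequence preserve joining, so $\mathrm{out}(\gamma_n)$ is persistent at time $n+1$. Recursion gives a witness of $f\equiv g$.

(2) Let $K$ consist of four elements $x,x',u,v$ and the ordinals $\delta<\lambda$. Its arrows are generated as follows:

- each of $x,x'$ maps to each of $u,v$;
- each of $u,v$ maps to every ordinal;
- $\delta\to\delta'$ whenever $\delta'\le\delta$.

Define a monotone map by $Tx=Tx'=x'$, $Tu=u$, $Tv=v$ and $T\delta=\delta+1$. In $\mathcal C(K,T)$, put $W_\alpha(a)=V_\alpha(\underline a,\mathbf y)$.

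Suppose that $W_\alpha(b)$ has at most one element for each $b$ with $a\to Tb$. Then, by (E), $W_{\alpha+1}(a)$ is the set of components of the poset
$$\{b: a\to Tb,\ W_\alpha(b)\ne\emptyset\}.$$

We claim, for $\alpha\le\lambda$, that $W_\alpha(u)$ and $W_\alpha(v)$ are singletons, and that $W_\alpha(\delta)$ is a singleton if $\delta\ge\alpha$ and is empty otherwise. The zero and limit cases are immediate. In passing from $\alpha$ to $\alpha+1$, the displayed poset is $[\alpha,\delta)$ for $a=\delta$, is $\{u\}\cup[\alpha,\lambda)$ for $a=u$, and is $\{v\}\cup[\alpha,\lambda)$ for $a=v$. These are chains, which proves the claim.

It follows that $W_{\alpha+1}(x)$ is the set of components of $\{u,v\}\cup[\alpha,\lambda)$. There is one component if $\alpha<\lambda$, and there are two if $\alpha=\lambda$. The sequences $\underline x\to\mathbf y$ with constant memories $u$ and $v$ therefore have the required properties. ∎

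**Example 4.7 (Simulations do not suffice).** Let $K$ be the poset $0\to1\leftarrow2\to3\leftarrow\cdots$, with $Tb=\max(b-2,0)$. Consider the sequences $f,g\colon\underline0\to\mathbf y$ with memories $M_n=0$ and $N_n=2n$. No finite zigzag of simulations connects them, because the distance from $M_n$ to $N_n$ is unbounded.

Nevertheless, $f\equiv g$. Take $\gamma_0$ empty. For $n\ge1$, write a step as its pair of memories, and let $\gamma_n$ visit $(Tb,b)$ for $b=0,\dots,2n$. It crosses each arrow $b\to b'$ along
$$(Tb,b),\quad(Tb,b'),\quad(Tb',b')$$
in the appropriate direction, omitting the second edge when $Tb=Tb'$. Both $\mathrm{out}(\gamma_n)$ and $\mathrm{in}(\gamma_{n+1})$ are the shortest zigzag from $0$ to $2n$.

## 5. Stochastic Streams

Let $\mathbf{Kern}$ be the category of measurable spaces and Markov kernels, and let $\mathbf{BorelStoch}$ be its full subcategory of standard Borel spaces. Write $U=[0,1]$ and $2=\{0,1\}$. Let $\Delta\colon1\to U\times U$ sample from Lebesgue measure and copy the result.

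### 5.1. Preliminaries: kernels and analytic sets

We use the following results about standard Borel spaces. Recall that analytic sets are universally measurable [Kec95, 21.10], and that the set on which two kernels differ is Borel.

- **(B1) Conditionals** [Fri20, §11]. If $k\colon A\to M\times Y$ has marginal $p\colon A\to Y$, there is a kernel $c\colon A\times Y\to M$ with $k(dm,dy\mid a)=c(dm\mid a,y)\,p(dy\mid a)$. For each $a$, any two such kernels agree at $p(a)$-almost every $y$.

- **(B2) Selection** (Jankov–von Neumann, [Kec95, 18.1]). An analytic set $W\subseteq Z\times X$ has a universally measurable selector on its projection to $Z$. Hence, if $W\ne\emptyset$ and $\mu$ is a probability measure on $Z$, there is a Borel map $\sigma\colon Z\to X$ with $(z,\sigma z)\in W$ for $\mu$-almost every $z$ in that projection.

- **(B3) Measures of sections** (Kondô–Tugué, [Kec95, 29.26]). For a kernel $p\colon Z\to Y$ and an analytic set $A\subseteq Z\times Y$, the set $\{z:p(A_z\mid z)>0\}$ is analytic.

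- **(B4) First reflection theorem** ([Kec95, 35.10], dual form). Let $\Psi$ be a property of subsets of $E$. Suppose that $\{w:\Psi(A_w)\}$ is coanalytic for every standard Borel $W$ and every analytic $A\subseteq W\times E$. Then every analytic set satisfying $\Psi$ is contained in a Borel set satisfying $\Psi$.

### 5.2. Borel kernels are countably productive

**Proposition 5.1.** *$\mathbf{BorelStoch}$ is countably productive, but it is not productive.*

*Proof.* Let $\mathcal G\subseteq\mathrm{Dil}(X,Y)$ be countable and connected. Its vertices share a marginal $p\colon X\to Y$. Choose a conditional $c_\beta\colon X\times Y\to M_\beta$ for each vertex. For an edge $r\colon\beta\to\beta'$, both $c_\beta;r$ and $c_{\beta'}$ are conditionals of $\beta'$.

Let $G\subseteq X\times Y$ be the set on which these two kernels agree for every edge. There are countably many edges, so $G$ is Borel and $p(G_x\mid x)=1$ for all $x$. Define $\alpha\colon X\to G\times Y$ by sampling $y$ from $p(x)$ and returning $((x,y),y)$. The restrictions $c_\beta|_G$ make $\alpha$ a cone over $\mathcal G$.

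Suppose that the category were productive. By Proposition 4.2, there would be a morphism of dilations $s\colon\alpha\to\Delta$ with $s;r=s$ for every endomorphism $r$ of $\Delta$. For each $a\in U$, a function that moves $a$ and fixes every other point is such an endomorphism. Hence $s(\{a\}\mid m)=0$ for all $a$ and $m$. The diagonal would then have $\Delta$-measure
$$\int s(\{y\}\mid m)\,\alpha(dm,dy)=0,$$
whereas its measure is $1$. ∎

### 5.3. Borel streams are closed-loop processes

All spaces in this subsection are standard Borel. Write $Y_{<n}=Y_0\times\dots\times Y_{n-1}$, and similarly $Y_{\le n}$.

**Definition 5.2.** A *controller* is a finite family $\sigma=(\sigma_0,\dots,\sigma_n)$ of Borel maps $\sigma_i\colon Y_{<i}\to X_i$. Running a sequence $f$ with inputs $x_i=\sigma_i(y_0,\dots,y_{i-1})$, and discarding the last memory, gives a probability measure $P_f^\sigma$ on $Y_{\le n}$.

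Let $H_n=\prod_{i<n}(X_i\times Y_i)$ be the space of histories, so that $H_0=\{*\}$. A family of kernels $c_n\colon H_n\times X_n\to Y_n$ defines a *history sequence*
$$\hat c_n\colon H_n\times X_n\to H_{n+1}\times Y_n,$$
which samples the output from $c_n$ and stores the extended history.

**Lemma 5.3** (cf. [DFR25, §9.3])**.** *Every sequence $f$ receives a simulation from a history sequence.*

*Proof.* Start with $s_{-1}=\mathrm{id}$. Given $s_{n-1}\colon H_n\to M_{n-1}$, apply (B1) to $(s_{n-1}\otimes\mathrm{id});f_n$. Let $c_n$ be its marginal on $Y_n$ and $s_n\colon H_{n+1}\to M_n$ its conditional. Then $\hat c_n;(s_n\otimes\mathrm{id})=(s_{n-1}\otimes\mathrm{id});f_n$. ∎

**Lemma 5.4.** *Let $p\colon Z\to Y$ be a kernel, and let $A\subseteq Z\times Y$ be analytic with $p(A_z\mid z)=0$ for every $z$. Then $A$ is contained in a Borel set with the same property.*

*Proof.* Let $\Psi$ be this property. For an analytic set $A'\subseteq W\times Z\times Y$, the set of $w$ at which $\Psi(A'_w)$ fails is the projection of $\{(w,z):p(A'_{w,z}\mid z)>0\}$. It is analytic by (B3), so (B4) applies. ∎

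**Theorem 5.5.** *For sequences $f,g$ over $\mathbf{BorelStoch}$, the following are equivalent.*

1. *$f\equiv g$.*
2. *$f\approx g$.*
3. *$P_f^\sigma=P_g^\sigma$ for every controller $\sigma$.*

*Consequently, Borel streams are families of kernels $c_n\colon H_n\times X_n\to Y_n$, identified when they induce the same law under every controller.*

*Proof.* We know that (1) implies (2). A controller does not act on memories, and the last memory is discarded. Hence $P_f^\sigma$ depends only on a truncation of $f$, and (2) implies (3).

Assume (3). By Lemmas 5.3 and 3.3, we may take $f=\hat c$ and $g=\hat c'$. We describe the histories from which a disagreement can be reached with positive probability. Define sets $D_{n,j}\subseteq H_n\times X_n$, with projections $B_{n,j}\subseteq H_n$, by recursion on $j$:
$$\begin{aligned}
D_{n,0}&=\{(h,x):c_n(h,x)\ne c'_n(h,x)\},\\
D_{n,j+1}&=\big\{(h,x):c_n\big(\{y:(h,x,y)\in B_{n+1,j}\}\mid h,x\big)>0\big\}.
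\end{aligned}$$
These sets are analytic by (B3). So are the unions $B_n=\bigcup_jB_{n,j}$.

*Step 1: $*\notin B_0$.* Suppose that $*\in B_{0,k}$. We construct a controller $(\sigma_0,\dots,\sigma_k)$ that contradicts (3).

Once $\sigma_0,\dots,\sigma_{n-1}$ are chosen, let $\mu_n$ be the law of $Y_{<n}$ under $\hat c$. Let $\eta_n\colon Y_{<n}\to H_n$ insert the inputs chosen by the controller. We maintain the condition
$$\mu_n(\eta_n^{-1}B_{n,k-n})>0,$$
which holds for $n=0$. Given this condition, (B2) provides a Borel map $\sigma_n$ such that
$$(\eta_n\bar y,\sigma_n\bar y)\in D_{n,k-n}$$
on a set of $\bar y$ of positive $\mu_n$-measure. If $n<k$, the definition of $D_{n,k-n}$ and Fubini's theorem give the condition at $n+1$.

At $n=k$, the kernels $c_k(\eta_k\bar y,\sigma_k\bar y)$ and $c'_k(\eta_k\bar y,\sigma_k\bar y)$ differ on a set of positive $\mu_k$-measure. They are conditionals of $P_f^\sigma$ and $P_g^\sigma$ given $Y_{<k}$. By (B1), these two laws differ, a contradiction.

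*Step 2: a common restriction.* We construct Borel sets $G_n\subseteq H_n\setminus B_n$, starting with $G_0=H_0$.

Suppose that $G_n$ is given, and let $(h,x)\in G_n\times X_n$. Since $h\notin B_{n,0}$, we have $c_n(h,x)=c'_n(h,x)$. Since $h\notin B_{n,j+1}$ for all $j$, the section of $B_{n+1}$ over $(h,x)$ is null for this measure. By Lemma 5.4, the part of $B_{n+1}$ inside $G_n\times X_n\times Y_n$ is contained in a Borel set with null sections. Let $G_{n+1}$ be the complement of that set in $G_n\times X_n\times Y_n$.

Both $\hat c_n$ and $\hat c'_n$ now restrict to the same kernel $G_n\times X_n\to G_{n+1}\times Y_n$. These restrictions form a sequence, and the inclusions $G_{n+1}\subseteq H_{n+1}$ are simulations from it to both $f$ and $g$. Hence $f\equiv g$. ∎

We can now test the description expected in [DFR25]. A *causal process* is a family of kernels $p_n\colon X_{\le n}\to Y_{\le n}$ such that $p_n(x_0,\dots,x_n)$ is the marginal of $p_{n+1}(x_0,\dots,x_{n+1})$. Constant controllers assign to each stream a causal process, given by $\mathrm{proc}(f)_n(\bar x)=P_f^{\bar x}$.

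**Corollary 5.6.** *Let all $X_n,Y_n$ be nonempty. The map $\mathrm{proc}$ from streams $\mathbf X\to\mathbf Y$ to causal processes is surjective. It fails to be injective exactly when there are $m<n\le k$ such that $Y_m$ and $X_n$ are uncountable and $Y_k$ has at least two points.*

*Proof.* Given $(p_n)$, let $c_n$ be a conditional of $p_n$ given $Y_{<n}$. Induction on $n$ gives $\mathrm{proc}(\hat c)_n=p_n$.

Suppose that $m,n,k$ exist. Identify $Y_m$ and $X_n$ with $U$, and choose distinct points $0,1\in Y_k$. Let $f$ and $g$ output a uniform sample $y_m$ at time $m$. At time $k$, let $f$ output the truth value $[x_n=y_m]$ and let $g$ output $0$. At all other times, let both output the same constants. Then $\mathrm{proc}(f)=\mathrm{proc}(g)$, but a controller with $x_n=y_m$ distinguishes them.

Suppose that no such triple exists and that $\mathrm{proc}(\hat c)=\mathrm{proc}(\hat c')$. Take a controller $(\sigma_0,\dots,\sigma_k)$. Trailing singleton outputs carry no information, so we may assume that $Y_k$ has at least two points. For each $n\le k$, one of $Y_{<n}$ and $X_n$ is then countable, so $\sigma_n$ has countable range. The nonempty sets
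$$E_{\bar x}=\{\bar y\in Y_{\le k}:\sigma_n(y_0,\dots,y_{n-1})=x_n\text{ for all }n\le k\}$$
therefore form a countable Borel partition. On $E_{\bar x}$, the measures $P^\sigma_{\hat c}$ and $P^{\bar x}_{\hat c}$ are given by the same iterated integral, and likewise for $\hat c'$. Summing over $\bar x$ gives $P^\sigma_{\hat c}=P^\sigma_{\hat c'}$, and Theorem 5.5 applies. ∎

In particular, Borel causal processes admit no feedback operation preserved by $\mathrm{proc}$. Take the pair above with $m=0$ and $n=k=1$, and feed $Y_0$ back into $X_1$. At time $1$, the first resulting stream outputs $1$ and the second outputs $0$.

### 5.4. Counterexamples

Over arbitrary measurable spaces, finite observations no longer determine a stream.

**Theorem 5.7.** *$\mathbf{Kern}$ is not observational.*

*Proof.* Choose pairwise disjoint sets $A_1,A_2,\ldots\subseteq U$ of outer Lebesgue measure $1$. To obtain them, enumerate the closed sets of positive measure in order type $2^{\aleph_0}$, and from each choose countably many unused points, one for each $A_n$.

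Put $X_0=1$ and $Y_0=U$. For $n\ge1$, put $Y_n=2$ and $X_n=U\setminus A_n$, with the subspace $\sigma$-algebra. For a set $J$ of positive integers, define a sequence with all memories equal to $U$ by
$$f^J_0=\Delta,\qquad f^J_n(m,x)=\big(m,[\,n\in J\text{ and }m=x\,]\big).$$
Let $f=f^{\{1,2,\dots\}}$ and $g=f^\emptyset$.

*We show that $f\approx g$.* Since $A_n$ has outer measure $1$, assigning to $B\cap A_n$ the Lebesgue measure of the Borel set $B$ defines a probability measure on $A_n$. Replace every memory of $f^J$ by $A_n$ and sample from this measure at time $0$. The inclusion $A_n\subseteq U$ is a simulation from the resulting sequence to $f^J$. It is also a simulation to $f^{J\setminus\{n\}}$, because $A_n\cap X_n=\emptyset$.

Hence $f^J\equiv f^{J\setminus\{n\}}$, and so $f\equiv f^{\{n+1,n+2,\dots\}}$ for every $n$. The latter sequence has the same first $n+1$ components as $g$. Thus $f\approx g$.

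*We show that $f\not\equiv g$.* Fix a default point in each $X_n$. For $q\in S(M\cdot\mathbf X^+,\mathbf Y^+)$, let $\varphi_n^q(m,x)$ be the probability of output $1$ at time $n$, given initial memory $m$, default inputs at times $1,\dots,n-1$, and input $x$ at time $n$. This depends only on a truncation of $q$. It is measurable on $M\times X_n$, and
$$\varphi_n^{r\cdot q}(m,x)=\int\varphi_n^q(m',x)\,r(dm'\mid m).\tag{1}$$

Suppose that $f\equiv g$. By Lemma 3.4 and (E), there is a zigzag of dilations $\Delta=\mu_0,\dots,\mu_k=\Delta$ joining $q_0=[f^+]$ to $q_k=[g^+]$ through streams $q_i$. Here $\mu_i$ is a probability measure on $M_i\times U$. We may assume $k\ge1$.

A measurable $[0,1]$-valued function on a subspace extends measurably to the whole space: extend each of its binary digits. Extend each $\varphi_n^{q_i}$ to a function $\psi_{i,n}\colon M_i\times U\to[0,1]$, choosing $\psi_{0,n}(m,y)=[m=y]$ and $\psi_{k,n}=0$. Put
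$$d_{i,n}=\int\psi_{i,n}\,d\mu_i.$$
Then $d_{0,n}=1$ and $d_{k,n}=0$ for all $n$.

For an edge $r\colon\mu_i\to\mu_j$, consider the measurable functions
$$e_n(m,y)=\psi_{i,n}(m,y)-\int\psi_{j,n}(m',y)\,r(dm'\mid m).$$
We have $|e_n|\le1$. By (1), $e_n(m,y)=0$ unless $y\in A_n$. The sets $A_n$ are disjoint, so $\sum_n|e_n|\le1$ pointwise. Since $\mu_j=\mu_i;(r\otimes\mathrm{id})$,
$$\sum_n|d_{i,n}-d_{j,n}|=\sum_n\Big|\int e_n\,d\mu_i\Big|\le1.$$
Adding over the $k$ edges gives $\sum_n|d_{0,n}-d_{k,n}|\le k$. Every term of this infinite sum equals $1$, a contradiction. ∎

Conditionals together with ranges imply productivity [DFR25, §9.1]. Our last result shows that conditionals alone do not make a category observational.

**Theorem 5.8.** *There is a countable Markov category with conditionals that is elementarily equivalent to $\mathbf{BorelStoch}$ and is not observational. In particular, no set of first-order axioms characterizes the observational Markov categories.*

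*Proof.* Regard $\mathbf{BorelStoch}$ as a two-sorted structure in the language of Markov categories. By the Löwenheim–Skolem theorem, it has a countable elementary substructure $\mathcal C$ containing $U$, $2$, $\Delta$, the equality test $U\times U\to2$, and the point $0\colon1\to2$. Having conditionals is a first-order property, so $\mathcal C$ has them. Points of $U$ are deterministic states, so $\mathcal C$ contains infinitely many of them. Enumerate them as $a_1,a_2,\dots$.

Define sequences in $\mathcal C$ with trivial inputs and memory $U$ by
$$f_0=g_0=\Delta,\qquad f_n(m)=(m,[m=a_n]),\qquad g_n(m)=(m,0).$$

For each $n$, there is a deterministic endomorphism $r$ of the dilation $\Delta$ whose image avoids $a_1,\dots,a_n$. By elementarity, there is one in $\mathcal C$. It satisfies $r;f_i=g_i;(r\otimes\mathrm{id})$ for $1\le i\le n$. Sliding $r$ from the first bar to the last gives $\langle f_0|\cdots|f_n|=\langle g_0|\cdots|g_n|$. Thus $f\approx g$ over $\mathcal C$.

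Suppose that $f\equiv g$ over $\mathcal C$. As before, take a zigzag $\Delta=\mu_0,\dots,\mu_k=\Delta$ in $\mathcal C$ joining $[f^+]$ to $[g^+]$ through streams $q_i$. Choose conditionals $s_i\colon U\to M_i$ of the $\mu_i$ in $\mathcal C$, with $s_0=s_k=\mathrm{id}$.

For every edge $r\colon\mu_i\to\mu_j$, the kernels $s_i;r$ and $s_j$ agree almost everywhere. These finitely many equations therefore hold at a common point of $U$. By elementarity, they hold at some $a_n$. For every edge, we then have
$$(a_n;s_i)\cdot q_i=(a_n;s_i;r)\cdot q_j=(a_n;s_j)\cdot q_j.$$
Hence $a_n\cdot f^+\equiv a_n\cdot g^+$. But at time $n$ the first of these outputs $1$ and the second outputs $0$, a contradiction.

The last assertion follows because $\mathbf{BorelStoch}$ is observational. ∎

## 6. Conclusions

Staggered equivalence constructs monoidal streams over every small symmetric monoidal category. Finite observations determine them under countable productivity. In general, no fixed ordinal number of observations is enough.

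For probability, the answer depends on the spaces allowed. Standard Borel streams are determined by adaptive controllers, and fixed inputs suffice only at the types described in Corollary 5.6. Over arbitrary measurable spaces, even the finite truncations can fail to determine a stream.

### 6.1. Further work

**Convergence.** Theorem 4.6 bounds the stage at which $S\to V_\alpha$ becomes injective. We have not determined whether this map always becomes surjective at some later stage.

**Higher-order probability.** Our positive result uses disintegration and selection in standard Borel spaces. We leave open whether the probability monad on quasi-Borel spaces has an observational Kleisli category.
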